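# Anisotropy Damping by Tensile and Null Strings in Bianchi Type I Models: Arbitrary Initial Data

Claude

*Autonomous unpublished manuscript*

## Abstract

The backreaction of a homogeneous gas of closed strings on a Bianchi type I universe is determined at late times, with no smallness assumption, no further symmetry and no ansatz for the strings. If at least one species of loops has non-zero tension, every expanding solution is global and tends to the Einstein–de Sitter model, even in the presence of dilaton and electromagnetic fields. Null strings alone have exactly six final states, selected by a rank condition on the initial data. They isotropize the model if and only if their momenta span three dimensions. Sharp decay rates are obtained for both kinds of string. In particular, all expanding Bianchi I solutions of the massless Einstein–Vlasov system with a non-zero distribution function isotropize.

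## I. Introduction

Without a cosmological constant, the fate of primordial anisotropy depends on the matter content of the Universe. Strings carry large anisotropic stresses, so it is not obvious whether they remove anisotropy or sustain it.

Kuiroukidis, Kleidis and Papadopoulos [1] examined this question for null strings [2]. They spread the energy-momentum tensor of a planar circular string over an axisymmetric Bianchi I model, and reported isotropization from a numerical integration.

Null strings gravitate like massless collisionless particles, for which more is known. Isotropization was proved for reflection-symmetric (diagonal) data by Rendall [3] and by Heinzle and Uggla [4]. Decay rates for small diagonal data were found in [5]. Lee, Nungesser and Tod [6] removed the reflection symmetry and obtained the rate $t^{-1/4}$, assuming that both the shear and the anisotropy of the matter are small. The non-diagonal results for massive particles [7], magnetic fields [8] and collisions [9] also assume small data. Two opposite beams of null dust occur in the two-fluid analysis of Sandin and Uggla [10].

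With non-zero tension the matter obeys nonlinear wave equations. It is a familiar approximation that loops well inside the horizon act as dust on average [11]. Test strings in Bianchi I were studied in [12], and isotropization by winding modes in a gas approximation in [13]. We know of no earlier theorem for the coupled system with the full string dynamics.

Here both problems are solved for arbitrary data. Any non-zero tension isotropizes the model (Theorem 1). For null strings all final states are classified (Theorem 2). This removes the smallness assumptions of [6] and corrects the conclusion of [1] for planar strings.

Section II sets up the equations and Section III proves global existence. Section IV derives an identity for the stress of a loop, which is used in Section V to prove isotropization. Null strings are treated in Sections VI and VII.

## II. Strings and Fields in a Bianchi Type I Background

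We set $8\pi G=1$ and take
$$ds^2=-dt^2+g_{ij}(t)\,dx^idx^j,\qquad g=a^2\gamma,\qquad \det\gamma=1 .$$
With $H=\dot a/a$ and $N=\ln a$, the trace-free normalized shear $\Sigma$ is defined by
$$K\equiv\tfrac12g^{-1}\dot g=H(1+\Sigma),\qquad\text{so that}\qquad\dot\gamma=2H\gamma\Sigma .$$
*Isotropization* means $|\Sigma|\to0$. Norms and scalar products refer to $g$, and $u\otimes v$ is the mixed tensor $u^iv_j$. Rank-two tensors other than the metrics are differentiated in mixed components.

For energy density $\rho$ and stress $\Pi=(T^i{}_j)$, the Einstein equations are
$$3H^2=\rho+\tfrac12H^2|\Sigma|^2,\qquad \dot K+3HK=\Pi+\tfrac12(\rho-\operatorname{tr}\Pi), \tag{1}$$
together with the vanishing of the total momentum density.

A closed string of tension $T$ has position $X^i(t,\sigma)$ and momentum density $P_i(t,\sigma)$, both smooth and $2\pi$-periodic in $\sigma$. In the gauge $P_iX'^i=0$, where the prime is $\partial_\sigma$, the Nambu–Goto equations read [11,12]
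$$\dot X^i=P^i/\epsilon,\qquad \dot P_i=(T^2X_i'/\epsilon)',\qquad \epsilon=\sqrt{|P|^2+T^2|X'|^2}>0 . \tag{2}$$
The vectors $u=\dot X$ and $\tau=TX'/\epsilon$ satisfy $u\cdot\tau=0$ and $|u|^2+|\tau|^2=1$. Cusps are allowed. The energy, momentum, rest mass and integrated stress are
$$E=\int\epsilon\,d\sigma,\quad p=\int P\,d\sigma,\quad m^2=E^2-|p|^2,\quad S=\int\epsilon\,(u\otimes u-\tau\otimes\tau)\,d\sigma .$$
The components $p_i$ are constant.

As in [1], the source is the integrated energy-momentum tensor per unit volume. A *species* consists of the translates of one string, with constant comoving number density $\nu>0$. We allow three kinds of matter, and always assume that some string is present.

**(a) Tensile loops.** There are finitely many species, each with its own $T>0$. They contribute $a^{-3}\sum\nu E$ to $\rho$ and $a^{-3}\sum\nu S$ to $\Pi$. We assume $m>0$ initially, which excludes only a loop degenerated to a massless point.

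**(b) Null strings.** For $T=0$, each $P_i(\sigma)$ is constant. If $\mu$ is the distribution of these momenta, weighted by $\nu\,d\sigma$, then
$$\rho_n=a^{-3}\int|P|\,d\mu,\qquad \Pi_n=a^{-3}\int\frac{P\otimes P}{|P|}\,d\mu . \tag{3}$$
We allow any positive measure $\mu$ on $P\ne0$ with finite first moment. The choice $d\mu=f\,d^3P$ is massless Vlasov matter.

**(c) Fields.** A homogeneous dilaton and Maxwell field have the Lagrangian $-\frac12(\partial\phi)^2-\frac14e^{-2\alpha\phi}F^2$, and interact with the strings only through gravity. Maxwell's equations make the electric and magnetic flux vectors $\mathcal E^i,\mathcal B^i$ constant. With $\mathcal T=a^{-6}(e^{2\alpha\phi}\mathcal E\otimes\mathcal E+e^{-2\alpha\phi}\mathcal B\otimes\mathcal B)$, one has
$$\rho_{em}=\tfrac12\operatorname{tr}\mathcal T,\qquad \Pi_{em}=\rho_{em}-\mathcal T,\qquad \ddot\phi+3H\dot\phi=-\partial_\phi\rho_{em}. \tag{4}$$
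The dilaton has energy density and pressure $\frac12\dot\phi^2$.

We write $\rho_f,\Pi_f$ for the sum of (b) and (c). Then $\rho_f\le\operatorname{tr}\Pi_f\le3\rho_f$.

*Initial data* will mean data at $t_0$ that satisfy the constraints and have $H>0$. Constants $C$ may depend on the data, including the tensions, but not on $t$.

## III. Global Solutions

For a tensile loop put $w_\pm=u\pm\tau$ and $\partial_l=(T/\epsilon)\partial_\sigma$. Eqs. (2) become
$$(\partial_t\mp\partial_l)w_\pm=\kappa w_\pm-K(w_++w_-),\qquad \partial_t\ln\epsilon=-\kappa, \tag{5}$$
where $\kappa=w_+\cdot Kw_-=u\cdot Ku-\tau\cdot K\tau$.

This is a diagonal hyperbolic system. It is coupled to ordinary differential equations for $g$ and $\phi$ only through $\sigma$-integrals of smooth functions of the unknowns. The standard iteration for symmetric hyperbolic systems [14] therefore gives a unique local smooth solution. It continues as long as $g^{\pm1},K,\phi,\dot\phi$ and the $C^1$ norms of $w_\pm$ and $\ln\epsilon$ stay bounded.

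The constraints propagate. Indeed, Eq. (5) gives
$$(\partial_t\mp\partial_l)|w_\pm|^2=2\kappa(|w_\pm|^2-1),\qquad \partial_t(\epsilon\tau)=Tu' ,$$
so $|w_\pm|=1$, and $X$ is recovered by integrating $u$. The momentum per comoving volume of each constituent is constant. Finally $\dot\rho=-3H\rho-\operatorname{tr}(K\Pi)$, which makes $a^6(9H^2-|K|^2-2\rho)$ constant.

Since $\rho>0$, $H$ stays positive. From Eq. (1), $\dot H=-(1+q)H^2$ with
$$q=\frac{|\Sigma|^2}{3}+\frac{\Theta}{Y}+\frac{\rho_f+\operatorname{tr}\Pi_f}{6H^2},\qquad Y\equiv3a^3H^2,\qquad \Theta\equiv\sum\nu\int\epsilon|u|^2d\sigma . \tag{6}$$
Here and below, unlabelled sums run over the tensile species. All principal stresses lie in $[-\rho,\rho]$, and hence
$$0\le q\le2,\qquad |K|\le3H,\qquad|\dot\phi|\le\sqrt6H,\qquad|\dot K|\le CH^2 . \tag{7}$$
Thus $g^{\pm1},K,\phi,\dot\phi,w_\pm$ and $\ln\epsilon$ are bounded on finite time intervals.

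Because $[\partial_t,\partial_l]=\kappa\partial_l$, applying $\partial_l$ to Eq. (5) gives a *linear* system for $\partial_lw_\pm$ with bounded coefficients. Gronwall's inequality along the characteristics bounds $\partial_lw_\pm$. The relation $\partial_t(\ln\epsilon)'=-\kappa'$ then bounds $(\ln\epsilon)'$.

The solution therefore exists for all $t\ge t_0$. By Eq. (7), $H$ is comparable to $1/t$ at late times, $N\to\infty$, and $\int_t^\infty H^2dt\le H(t)$.

## IV. The Stress of a Single Loop

In flat space the time-averaged stress of a loop vanishes in its rest frame, by the virial theorem [11]. We need an exact version in the evolving metric, with errors controlled by the rest mass.

Write $\langle F\rangle=E^{-1}\int F\epsilon\,d\sigma$, and put $\delta u=u-\langle u\rangle$ and $\xi=X-\langle X\rangle$. Since $\langle u\rangle=p/E$,
$$m^2=E^2\langle|\delta u|^2+|\tau|^2\rangle,\qquad S_0\equiv S-\frac{p\otimes p}{E}=E\langle\delta u\otimes\delta u-\tau\otimes\tau\rangle . \tag{8}$$
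The proper length of the loop is $E\langle|\tau|\rangle/T\le m/T$, and so $|\xi|\le m/T$.

Define the virial tensor
$$M=\int\xi\otimes P\,d\sigma=E\langle\xi\otimes u\rangle=E\langle\xi\otimes\delta u\rangle .$$
The last two forms give
$$|M|\le \frac{mE}{T}\langle|u|^2\rangle^{1/2},\qquad |M|\le\frac{m^2}{T}. \tag{9}$$
By Eq. (5), $d\langle X\rangle/dt=\langle u\rangle-\langle\kappa\xi\rangle$. Using Eq. (2) and integrating by parts around the loop, we find
$$\dot M=S_0+R,\qquad R=\langle\kappa\xi\rangle\otimes p . \tag{10}$$
Since $\langle\xi\rangle=0$, we may subtract $\langle u\rangle\cdot K\langle u\rangle$ from $\kappa$ in $R$. The difference is at most $3H(2|\delta u|+|\tau|)$ in modulus, so that
$$|R|\le 9H\,\frac{m^2}{T}\,\frac{|p|}{E}. \tag{11}$$

Next, $\dot E=-\operatorname{tr}(KS)$ and $d|p|^2/dt=-2p\cdot Kp$. Therefore
$$\frac{dm^2}{dt}=-2E\operatorname{tr}(KS_0).$$
This is at most $6Hm^2$ in modulus, so $m$ stays positive. By Eq. (10), the leading term cancels in the derivative of
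$$\tilde m^2\equiv m^2+2E\operatorname{tr}(KM).$$
What remains is $2\dot E\operatorname{tr}(KM)+2E\operatorname{tr}(\dot KM+KR)$. Eqs. (7), (9) and (11) now give
$$|\tilde m^2-m^2|\le CEH\,m^2,\qquad \Big|\frac{d\tilde m^2}{dt}\Big|\le CEH^2m^2 . \tag{12}$$
These estimates hold for loops of any size and speed.

## V. Dynamical Isotropization by Tensile Strings

Suppose that at least one tensile species is present. Put $\mathcal M=\sum\nu M$ and $D=\operatorname{tr}\mathcal M$. The constraint in Eq. (1) reads
$$\sum\nu E=Y\Big(1-\frac{|\Sigma|^2}{6}-\frac{\rho_f}{3H^2}\Big). \tag{13}$$
Together with Eq. (6), it gives $(1-q)Y\le\sum\nu E\le Y$ and $\Theta\le qY$.

### (i) All loops enter the horizon

Since $d\ln\dot a/dt=-qH$, the function $\dot a$ decreases to a limit $h\ge0$. We show that $h=0$.

Suppose $h>0$. Then $H\sim1/t$, $Y\sim3h^3t$, the product $HY$ is bounded, and
$$\int^\infty q\,\frac{dt}{t}<\infty . \tag{14}$$
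Each species obeys $m\le E\le CY$ and $|p|\le E\langle|u|^2\rangle^{1/2}\le CY\sqrt q$. Eqs. (9) and (11) then give
$$|D|\le CY^2\sqrt q,\qquad |R|\le CY\sqrt q . \tag{15}$$
Since $\operatorname{tr}S_0\le\operatorname{tr}S=E\langle2|u|^2-1\rangle$, the trace of Eq. (10) yields
$$\dot D\le2\Theta-\sum\nu E+CY\sqrt q\le-Y+CY\sqrt q .$$
By Eq. (14) and the Cauchy–Schwarz inequality, $\int^tY\sqrt q\,dt=o(t^2)$. Hence $D\le-h^3t^2$ for large $t$. Eq. (15) now bounds $q$ away from zero, contradicting Eq. (14). Therefore
$$HY=3\dot a^3\to0 . \tag{16}$$
The length of each loop is at most $CY$, so it becomes negligible compared with $1/H$.

### (ii) The energies stay bounded

Eq. (1) implies $\dot Y=-H(a^3\operatorname{tr}\Pi+\frac12Y|\Sigma|^2)$. The pressure of the loops has no definite sign, so we pass to $\tilde Y=Y+HD$.

Since $|D|\le CY^2$, Eq. (16) gives $\tilde Y/Y\to1$. By Eqs. (10) and (11),
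$$\frac{d\tilde Y}{dt}=-H\Delta+O(H^2Y^2),\qquad \Delta=\tfrac12Y|\Sigma|^2+\sum\nu\frac{|p|^2}{E}+a^3\operatorname{tr}\Pi_f\ge0 . \tag{17}$$
Thus, for some $C_1>0$ and all large $t$,
$$\frac{d}{dt}\tilde Y^{-1}\ge-C_1H^2\ge C_1\dot H .$$
So $\tilde Y^{-1}-C_1H$ is eventually non-decreasing. It is also eventually positive, by Eq. (16). Hence $Y$ is bounded, and so is every $E$.

### (iii) The rest masses converge and the shear vanishes

Eq. (12) now gives $\tilde m^2=m^2(1+O(H))$ and $d\ln\tilde m^2/dt=O(H^2)$. Consequently
$$m=m_\infty+O(1/t),\qquad m_\infty>0 .$$
In particular $Y$ is bounded away from zero. Integrating Eq. (17), we get
$$\int^\infty\big(|\Sigma|^2+\rho_f/H^2\big)\,dN<\infty .$$
The integrand has a bounded $N$-derivative, by Eq. (7) and $|\dot\rho_f|\le CH\rho_f$. It therefore tends to zero.

Then $d|p|^2/dN=-(2+o(1))|p|^2$, so $|p|\to0$ and $E\to m_\infty$. Eq. (13) gives $3a\dot a^2=Y\to\sum\nu m_\infty$, that is,
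$$a^3\sim\tfrac34\Big(\sum\nu m_\infty\Big)t^2 . \tag{18}$$

### (iv) The rate of isotropization

Let a circle denote the trace-free part, and put $Z=a^3H\Sigma-\mathcal M^\circ$. By Eqs. (1), (4) and (10),
$$\dot Z=\Big[\sum\nu\Big(\frac{p\otimes p}{E}-R\Big)+a^3(\Pi_n+\Pi_{em})\Big]^\circ,\qquad \frac{d}{dt}(a^3\dot\phi)=-a^3\partial_\phi\rho_{em}. \tag{19}$$
Since $|\Sigma|\to0$ and $\dot\phi/H\to0$, the quantities $\gamma^{\pm1}$ and $e^{\pm\alpha\phi}$ are $O(t^\eta)$ for every $\eta>0$. By Eqs. (3), (4) and (18), both right-hand sides in Eq. (19) are then $O(t^{-2/3+\eta})$ for every $\eta>0$.

Now $|\mathcal M|$ is bounded and $a^3H$ is comparable to $t$. Hence $|\Sigma|+|\dot\phi|/H=O(t^{-2/3+\eta})$, so $\gamma$ and $\phi$ converge. The estimate can then be repeated with $\eta=0$. If null strings and the Maxwell field are absent, $\dot Z=O(t^{-4/3})$, and so $|\Sigma|=O(1/t)$.

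Neither exponent can be improved. If $\mu=0$, $\mathcal E=0$ and $\mathcal B\ne0$, then $t^{2/3}\dot Z$ has a non-zero limit, and so does $t^{2/3}\Sigma$.

For the second exponent, take a single circular loop with $p=0$ in an axisymmetric metric, with no other matter. Let $\varrho$ be its signed proper radius, which is bounded, and $u_r$ its radial velocity. Then $Z$ is constant and $M=\frac12E\varrho u_r\operatorname{diag}(1,1,0)$.

Suppose $t\Sigma\to0$. Then $\varrho u_r$ converges, and the limit is zero because $d\varrho^2/dt=2\varrho u_r+o(1)$. As $|\tau|=2\pi T|\varrho|/E$, this gives $|u||\tau|\to0$. Hence
$$(\operatorname{tr}\dot M)^2=E^2(1-4|u|^2|\tau|^2)\to m_\infty^2>0,$$
which is impossible for bounded $M$. We have proved the following.

**Theorem 1.** *Take any initial data containing at least one tensile species, with arbitrary null strings, dilaton and Maxwell field. The solution exists for all $t\ge t_0$. Each tensile loop has a positive limiting rest mass, the volume obeys Eq. (18), and there is a unimodular metric $\gamma_\infty$ with*
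$$|\Sigma|=O(t^{-2/3}),\qquad \gamma=\gamma_\infty+O(t^{-2/3}).$$
*Without null strings and Maxwell field, both errors are $O(t^{-1})$. Both rates for the shear are optimal.*

## VI. Reduction of the Null-String System

Now let null strings be the only matter. Introduce the time $s$ by $dt=a^3ds$, denote $s$-derivatives by a subscript, and put $Q=a^3K=\frac12g^{-1}g_s$. Eq. (1) becomes
$$Q_s=a^3\!\int\frac{P\otimes P}{|P|}\,d\mu,\qquad \tfrac12\big[\operatorname{tr}Q^2-(\operatorname{tr}Q)^2\big]+U_0=0,\qquad U_0=a^3\!\int|P|\,d\mu . \tag{20}$$
These are the zero-energy equations of the Lagrangian $\frac12[\operatorname{tr}Q^2-(\operatorname{tr}Q)^2]-U_0$.

Let $W_1$ be the linear span of the support of $\mu$, with dimension $r$. Letting $Q$ act on covectors from the right, put
$$W_2=W_1+W_1Q,\qquad W_3=W_1+W_2Q .$$
By Eq. (20), $Q_s$ maps every covector into $W_1$, so these spaces do not depend on time. The *type* of the data is the list
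$$(\dim W_1,\ \dim W_2/W_1,\ \dim W_3/W_2),$$
with zeros omitted. The possible types are $(3)$, $(2,1)$, $(2)$, $(1,1,1)$, $(1,1)$ and $(1)$.

Choose coordinates in which $dx^1,\dots,dx^r$ span $W_1$. We shall use logarithmic scale factors $\beta=(\beta_1,\beta_2,\beta_3)$ with $\beta_1=\dots=\beta_r$, and a unimodular $r\times r$ metric $\hat h$. Define
$$V_r(\hat h)=\int|P|_{\hat h}\,d\mu,\qquad \mathcal G(\beta,\beta)=\sum_i\beta_i^2-\Big(\sum_i\beta_i\Big)^2,\qquad |d\hat h|^2=\tfrac14\operatorname{tr}(\hat h^{-1}d\hat h)^2,$$
$$\ell_0=\beta_2+\beta_3,\qquad\ell_1=2(\beta_1-\beta_2),\qquad\ell_2=2(\beta_2-\beta_3).$$
We show that in each case the motion is a zero-energy solution of
$$\mathcal L=\tfrac12\mathcal G(\beta_s,\beta_s)+\tfrac12|\hat h_s|^2-\sum_jU_j,\qquad U_j=e^{\ell_j(\beta)}f_j(\hat h),\qquad f_0=V_r . \tag{21}$$

### (i) The momenta span space

Take $\hat h=\gamma$ and $\beta_i=N$. Only $U_0$ occurs.

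### (ii) The momenta span a plane

With $A,B=1,2$, write
$$g=e^{2\beta_2}\hat h_{AB}dx^Adx^B+e^{2\beta_3}(dx^3+\psi_Adx^A)^2 .$$
The $\psi_A$ enter the Lagrangian only through $\frac14e^{-\ell_2}\hat h^{AB}\psi_{A,s}\psi_{B,s}$. Their conserved momenta are $J^A=Q^A{}_3$. Routh's reduction replaces this term by the potential $U_2$, with $f_2=\hat h_{AB}J^AJ^B$. The type is $(2,1)$ if $J\ne0$, and $(2)$ otherwise.

### (iii) The momenta are collinear

Choose the coordinates orthonormal at $t_0$. Rotate $x^2,x^3$ so that $Q^1{}_3=0$, and so that $Q$ is diagonal if $Q^1{}_2$ also vanishes. The component $Q^1{}_3$ is conserved.

Write $g=\Lambda^T\Lambda$, with $\Lambda$ lower triangular and $\Lambda_{ii}=e^{\beta_i}$, and let $\Gamma=\Lambda_s\Lambda^{-1}$. The matrix $\hat Q=\Lambda Q\Lambda^{-1}=\frac12(\Gamma+\Gamma^T)$ is tridiagonal. Its diagonal entries are $\beta_{i,s}$, and we call its off-diagonal entries $b_1,b_2$. Eq. (20) reads $\hat Q_s=\frac12[\Gamma,\Gamma^T]+U_0\operatorname{diag}(1,0,0)$, or
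$$\beta_{ss}=(U_0-2b_1^2,\ 2b_1^2-2b_2^2,\ 2b_2^2),\qquad b_{j,s}=(\beta_j-\beta_{j+1})_s\,b_j .$$
Thus $U_j=b_j^2=f_je^{\ell_j}$ with constant $f_1,f_2$, and these are the equations of (21). Both constants are positive for type $(1,1,1)$, only $f_1$ is positive for type $(1,1)$, and both vanish for type $(1)$.

Type $(1)$ can be settled at once. Here $\beta_{2,s}$ and $\beta_{3,s}$ are constant. Their sum is positive, because the constraint gives $|\beta_{1,s}|<\sum_i\beta_{i,s}$. So $\beta_{1,ss}=U_0$ grows exponentially, $K/3H\to\operatorname{diag}(1,0,0)$, and $|\Sigma|^2\to6$.

## VII. The Final States of Null Strings

For the other five types we use the Hamiltonian construction of monotone functions described in [15]. It needs a $\mathcal G$-timelike vector $c$ on which all the forms $\ell_j$ that occur take a common value $\ell$. Direct substitution verifies the following choices.

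| Type | $c$ | $\ell$ | $-\mathcal G(c,\cdot)=\sum_j y_j\ell_j$ |
|---|---|---|---|
| $(3)$ | $(1,1,1)$ | $2$ | $3\ell_0$ |
| $(2,1)$ | $(3,3,1)$ | $4$ | $7\ell_0+\frac12\ell_2$ |
| $(2)$ | $(1,1,0)$ | $1$ | $2\ell_0$ |
| $(1,1,1)$ | $(5,3,1)$ | $4$ | $9\ell_0+2\ell_1+\frac12\ell_2$ |
| $(1,1)$ | $(3,2,0)$ | $2$ | $5\ell_0+\ell_1$ |

Every form that occurs has a positive coefficient $y_j$.

Put $|c|^2=-\mathcal G(c,c)$. The orthogonal complement $c^\perp$ is Euclidean. Decompose
$$\beta=zc/|c|+\beta^\perp+\zeta,$$
where $\zeta$ lies in the common kernel of these $\ell_j$ in $c^\perp$, and $\beta^\perp\in c^\perp$ is orthogonal to that kernel. With $x=(\beta^\perp,\hat h)$ and $\lambda=\ell/(2|c|)$, the potential becomes
$$U=e^{2\lambda z}V(x),\qquad V=\sum_je^{\ell_j(\beta^\perp)}f_j(\hat h).$$

**The sublevel sets of $V$ are compact.** Let $\chi$ be the smallest eigenvalue of $\hat h$. Since the support of $\mu$ spans $W_1$, the integral $\int|P_Ae^A|\,d\mu$ has a positive lower bound over Euclidean unit vectors $e\in\mathbb R^r$. Taking for $e$ the eigenvector of $\chi$ gives $V_r\ge\chi^{-1/2}/C$.

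On a sublevel set $\prod_jf_j^{y_j}$ is bounded, because $\sum_jy_j\ell_j(\beta^\perp)=0$. For types $(3)$ and $(2)$, this bounds $\chi$ from below. It does so for type $(2,1)$ as well, since $f_2\ge\chi/C$ and hence $V_2^7f_2^{1/2}\ge\chi^{-3}/C$. For $r=1$ we simply have $\hat h=1$.

As $\det\hat h=1$, the metric $\hat h$ stays in a compact set. Each $\ell_j(\beta^\perp)$ is then bounded above. Their positively weighted sum vanishes, so each is bounded, and so is $\beta^\perp$.

**$V$ is strictly convex.** Geodesics in the space of $\hat h$ have the form $\hat he^{2\theta A}$, with $A$ self-adjoint and trace-free. Let $n=P/|P|$, and let $\langle\cdot\rangle$ now denote the average with weight $|P|\,d\mu$, all with respect to $\hat h$. With $\bar A=\langle n\cdot An\rangle$, we have at $\theta=0$
$$\partial_\theta^2\ln V_r=2\langle|An|^2\rangle-\langle(n\cdot An)^2\rangle-\bar A^2\ \ge\ \langle|An-\bar An|^2\rangle . \tag{22}$$
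The right side is positive for $A\ne0$, since the directions $n$ span and $A$ is trace-free.

Every other term of $V$ is a non-negative combination of exponentials along a geodesic, hence convex. If $\hat h$ is fixed and $\beta^\perp$ moves, some $\ell_j$ varies, and its term has positive second derivative. So the Hessian of $V$ is positive definite everywhere. Therefore $V$ has exactly one critical point $x_*$, a non-degenerate minimum.

**Convergence.** By the constraint, $\beta_s$ is timelike. It lies in the same half-cone as $c$, so $z_s>0$ and $z$ may serve as time. Put $v=d(x,\zeta)/dz$ and $\omega=1-|v|^2=2U/z_s^2$. Since $z_{ss}=2\lambda U$, Eq. (21) gives
$$\nabla_zv=-\omega\big(\lambda v+\tfrac12\nabla\ln V\big),\qquad \frac{d}{dz}\ln\frac V\omega=-2\lambda|v|^2 . \tag{23}$$
The sublevel sets of $V/\omega$ are compact subsets of $\{(x,v):|v|<1\}$. The only orbit contained in $\{v=0\}$ is the rest point $(x_*,0)$. By LaSalle's principle, every solution tends to it as $z\to\infty$.

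The linearization there consists of damped oscillators and the equation $\zeta_{zz}=-\lambda\zeta_z$. The convergence is therefore exponential, and $\zeta$ converges too. Also $\frac12z_s^2e^{-2\lambda z}=V/\omega\to V(x_*)$. Integrating $dt/dz=a^3/z_s$, we obtain
$$e^{\beta_i}\sim C_it^{k_i},\qquad t\dot\beta_i\to k_i=\frac{c_i}{c_1+c_2+c_3-\ell/2}, \tag{24}$$
with $C_i>0$.

The quantity $|\Sigma|^2=6-18U_0/(\operatorname{tr}Q)^2$ converges as well. Since $dH^{-1}/dt=2+|\Sigma|^2/6$, its limit is $18/(k_1+k_2+k_3)-12$.

**The rate for type $(3)$.** Here $x=\gamma$, $z=\sqrt6N$ and $|\Sigma|=|x_N|$. At the minimum $\gamma_*$ the stress is isotropic: $\langle n\otimes n\rangle=\frac13$. This is Petty's condition for the minimal surface area position of a convex body [16]. By Eq. (22), the Hessian $\mathcal H$ of $\ln V_3$ at $\gamma_*$ satisfies
$$3\mathcal H(A,A)=2|A|^2-3\langle(n\cdot An)^2\rangle,\qquad\text{hence}\qquad 1\le3\mathcal H\le2 .$$
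These bounds hold however anisotropic $\mu$ is.

In normal coordinates at $\gamma_*$, Eq. (23) reads
$$x_{NN}+x_N+3\mathcal Hx=O(|x|^2+|x_N|^2).$$
The form $\mathcal F=|x_N+\frac12x|^2+x\cdot(3\mathcal H-\frac14)x$ is positive definite and obeys $\mathcal F_N=-\mathcal F+O(\mathcal F^{3/2})$. Unless $\mathcal F\equiv0$, it follows that $e^N\mathcal F$ has a finite positive limit.

Then $e^{N/2}x$ solves an undamped oscillator equation with forcing $O(e^{-N/2})$. Together with its derivative, it approaches a non-zero free oscillation, with frequencies in $[\sqrt3/2,\sqrt7/2]$. Since $e^{N/2}\sim Ct^{1/4}$, the quantity $t^{1/4}|\Sigma|$ is bounded and does not tend to zero.

**Type $(3)$ with fields.** If the fields (c) are restored, Eq. (6) gives
$$\frac{d}{dN}\ln(a^4H^2)=-\tfrac13\big(|\Sigma|^2+\dot\phi^2/H^2\big),$$
while $3a^4H^2\ge V_3(\gamma)\ge V_3(\gamma_*)>0$. So $\int^\infty|\Sigma|^2dN<\infty$, and $|\Sigma|\to0$ as in Section V(iii). We collect these results.

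**Theorem 2.** *For any initial data with null strings as the only matter, the solution exists for all $t\ge t_0$, and its final state is fixed by its type:*

| Type | $\lim t\dot\beta$ | $\lim\lvert\Sigma\rvert^2$ |
|---|---|---|
| $(3)$ | $(\frac12,\frac12,\frac12)$ | $0$ |
| $(2,1)$ | $(\frac35,\frac35,\frac15)$ | $\frac67$ |
| $(2)$ | $(\frac23,\frac23,0)$ | $\frac32$ |
| $(1,1,1)$ | $(\frac57,\frac37,\frac17)$ | $2$ |
| $(1,1)$ | $(\frac34,\frac12,0)$ | $\frac{12}5$ |
| $(1)$ | $(1,0,0)$ | $6$ |

*The model isotropizes if and only if the momenta span three dimensions. In that case $\gamma=\gamma_*+O(t^{-1/4})$, where $\gamma_*$ is the unique minimizer of $V_3$ and depends only on $\mu$. Moreover, unless $\Sigma\equiv0$,*
$$0<\limsup_{t\to\infty}t^{1/4}|\Sigma|<\infty .$$
*For spanning momenta, isotropization also holds in the presence of arbitrary dilaton and Maxwell fields.*

## VIII. Discussion and Conclusions

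A non-zero Vlasov distribution function is always of type $(3)$. Theorem 2 thus extends the diagonal theorems of [3,4] and the small-data theorem of [6] to all data. It also identifies the limiting conformal metric, and shows that every anisotropic solution attains the rate $t^{-1/4}$. For diagonal data of this type, $V/\omega$ is the monotone function of [4].

Some of the anisotropic states were known. Type $(2)$ gives the point $D^0_i$ of [4], shown there to attract diagonal planar data. The collinear types belong to the doubly extreme-tilt subset of [10], where the end states of $(1,1)$ and $(1,1,1)$ appear as $TW_{11}$ and $G_{11}$; we claim no novelty for them. We have not found the state $(2,1)$ in the literature. It is the generic outcome for planar momenta, since any $J\ne0$ leads to it.

The configuration of [1] has $P\propto(\cos\sigma,\sin\sigma,0)$ and a diagonal metric, so it is of type $(2)$. Its Hubble rates do tend to zero. However, the anisotropy measure $\frac32(H_1-H_3)/(2H_1+H_3)$ used there tends to $\frac34$, so the model does not isotropize. The system integrated in [1] differs from Eq. (1): its energy density is negative, and its $zz$ equation contains $H_1H_3$ in place of $H_1^2$.

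The damping mechanism proposed in [1] nevertheless works after either of two arbitrarily small changes. One may use two species with momenta $(\cos\sigma,\sin\sigma,\pm z_0)$, $z_0\ne0$, which are of type $(3)$. Or one may give the string any positive tension and apply Theorem 1. In particular, the limits $T\to0$ and $t\to\infty$ do not commute.

These results concern classical, contractible, freely moving strings whose stress is averaged over space. Reconnection, gravitational radiation, winding strings and inhomogeneous perturbations of the metric are not included.
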